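\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Multiplicity Estimates for the Zeros of the Zeta Function via a Cubic Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirre, Gon\c{c}alves and de Laat used semidefinite programming to show that the average multiplicity of the zeros of $\zeta(s)$ is asymptotically at most $1.3208$ under RH, and at most $1.3155$ under GRH. We give a short proof of the bound $5891/4480<1.315$ under RH alone, which implies both statements. The proof starts from the explicit formula, its test function is a quadratic polynomial, and it needs no computer.
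\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a simple proof of the main theorem of Chirre, Gon\c{c}alves and de Laat \cite[Theorem 1]{CGL} on the multiplicities of the zeros of the Riemann zeta-function. The idea is to place the multiplicities on the diagonal of a positive semidefinite matrix $G$, and to bound the sum of their squares by $\tr(G^3-2G^2+2G)$. This bound uses the fact that multiplicities are integers. It gains enough that a parabola can take the place of the numerically optimized functions of \cite{CGL}.

\subsection{Background}
We assume the Riemann Hypothesis (RH), and write $\rho=\frac12+i\gamma$ for a non-trivial zero of $\zeta(s)$ and $m_\rho$ for its multiplicity. Sums over zeros always count multiplicity. Put
\[
N(T)=\sum_{0<\gamma\le T}1\qquad\text{and}\qquad N^*(T)=\sum_{0<\gamma\le T}m_\rho ,
\]
so that each distinct zero contributes $m_\rho^2$ to $N^*(T)$. By the Riemann--von Mangoldt formula,
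\begin{equation}\label{RvM}
N(T)\sim\frac{T}{2\pi}\log T .
\end{equation}
All zeros are expected to be simple, and one looks for small constants $c$ such that
\begin{equation}\label{problem}
N^*(T)\le (c+o(1))N(T).
\end{equation}

Montgomery's approach \cite{M} bounds $N^*(T)$ by the sum of a non-negative bandlimited function over pairs of zeros. In \cite{CGL} the Fourier transform of this function is allowed to be negative outside $[-1,1]$. Each function used there is certified by three $41\times41$ matrices with $100$-digit entries, which are found by a semidefinite solver and checked in interval arithmetic. Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), the argument also uses the lower bound of \cite{GGOS} for Montgomery's function outside $[-1,1]$. We need neither the certificates nor this lower bound. Apart from \eqref{RvM}, we quote only the explicit formula, Stirling's formula and an estimate of Mertens type.

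\section{Main Results}

\begin{theorem}\label{main}
Under RH,
\[
N^*(T)\le\Big(\frac{5891}{4480}+o(1)\Big)N(T),\qquad\text{where}\quad\frac{5891}{4480}=1.31495\ldots
\]
In particular, \eqref{problem} holds with $c=1.3208$ under RH and with $c=1.3155$ under GRH.
\end{theorem}

Under RH, the constant $4/3$ of Montgomery \cite{M} was lowered to $1.3275$ by Montgomery and Taylor \cite{MT}, and to $1.3208$ in \cite{CGL}. Under GRH, Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS} obtained $1.3262$, and \cite{CGL} obtained $1.3155$. The results of \cite{CGL} on small gaps, Dirichlet $L$-functions and $\xi'(s)$ are separate theorems, which we do not treat.

The ingredients of our proof come from earlier work. The matrix point of view is that of the recent proof that more than two thirds of the zeros are simple and on the critical line, found by Claude \cite{Cl} and verified by Alp\"oge and Furman \cite{AF}. We use it in a form close to Lamzouri's \cite{La}. The comparison of diagonal entries with eigenvalues is Schur's classical inequality, which has been applied to these matrices by Knausg{\aa}rd \cite{Kn}, among others. The third trace is a triple correlation sum, and such sums were evaluated by Hejhal \cite{H} and by Rudnick and Sarnak \cite{RS}. Gon\c{c}alves, de Laat and Leijenhorst \cite{GLL} combined higher correlations with semidefinite programming to bound the proportion of zeros of high multiplicity.

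The closest precedent is a remark that we recall from the manuscript \cite{Cl}. Under RH, it combines $\tr G^3$, Schur--Horn majorization and the theorem of \cite{BHB} to show that about $85.08\%$ of the zeros are distinct. It involves the same combination $2\tr G^2-\tr G^3$, evaluated for the test function $\cos(8u/5)$. We cite this remark from memory, and no step below depends on it. Our contribution is to apply the cubic trace to $N^*(T)$, and to give a short, complete proof with an exact constant.

Theorem \ref{main} also recovers Corollaries 2 and 3 of \cite{CGL}, by the deduction given there. Let $N_s(T)$ and $N_d(T)$ count the simple and the distinct zeros with $0<\gamma\le T$. Comparing the contributions of each zero gives $N_s\ge 2N-N^*$ and $6N_d\ge 5N+2N_s-N^*$. In the second inequality we use the bound $N_s(T)\ge(\frac{19}{27}+o(1))N(T)$, proved under RH by Bui and Heath-Brown \cite{BHB}.

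\begin{corollary}
Under RH, $N_s(T)\ge(0.6850+o(1))N(T)$ and $N_d(T)\ge(0.8487+o(1))N(T)$.
\end{corollary}

For these two counts, larger constants are known from arguments with mollifiers; see \cite{BHB,Xu}.

\section{Derivation of the optimization problem}

Let $I=[-\frac12,\frac12]$, and let $\A$ be the class of continuous functions $f\ge0$ on $I$ with $\int_I f=1$, extended by zero outside $I$. For $f\in\A$ put $J(u)=\int_I|u-v|f(v)\dd v$ and
\[
\mu_1=1,\qquad \mu_2=\int_I\big(f^2+fJ\big),\qquad \mu_3=\int_I\big(f^3+3f^2J\big).
\]
We will show that \eqref{problem} holds with $c$ equal to
\[
\CC(f)=\mu_3-2\mu_2+2\mu_1 .
\]

\subsection{Bounding a sum of squares}

\begin{lemma}\label{matrix}
Let $G$ be a positive semidefinite Hermitian $n\times n$ matrix, and let $m_1,\dots,m_n$ be integers with $0\le m_j\le G_{jj}$. Then
\[
\sum_{j=1}^n m_j^2\le\tr\big(G^3-2G^2+2G\big).
\]
\end{lemma}

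\begin{proof}
For $x\ge0$ let
\[
\varphi(x)=x+x(x-1)_+^2=x+(x-1)_+^2+(x-1)_+^3 ,
\]
where $y_+=\max(y,0)$. This function is increasing and convex, and $\varphi(x)\le x+x(x-1)^2=x^3-2x^2+2x$. For integers $m\ge0$ we have $\varphi(m)-m^2=m(m-1)(m-2)\ge0$. By the spectral theorem, $G_{jj}=\sum_l|U_{jl}|^2\lambda_l$, where $U$ is unitary and the $\lambda_l\ge0$ are the eigenvalues of $G$. Jensen's inequality now gives
\[
\sum_j m_j^2\le\sum_j\varphi(G_{jj})\le\sum_{j,l}|U_{jl}|^2\varphi(\lambda_l)=\sum_l\varphi(\lambda_l)\le\sum_l\big(\lambda_l^3-2\lambda_l^2+2\lambda_l\big).\qedhere
\]
\end{proof}

\subsection{Computing the traces}
We call $h$ \emph{bandlimited} if $h(t)=\int_\R g(v)e^{-itv}\dd v$ for some $g\in C_c^\infty(\R)$. Such a function is entire, and it is a Schwartz function on $\R$. The explicit formula (see \cite[Theorem 5.12]{IK}) states that
\begin{equation}\label{explicit}
\sum_\gamma h(\gamma)=h(\tfrac i2)+h(-\tfrac i2)+\frac1{2\pi}\int_\R h(t)\Omega(t)\dd t-\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(g(\log n)+g(-\log n)\big),
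\end{equation}
where $\gamma$ runs over the ordinates of both signs and $\Omega(t)=\operatorname{Re}\frac{\Gamma'}{\Gamma}(\frac14+\frac{it}2)-\log\pi$. Stirling's formula gives
\begin{equation}\label{stirling}
\Omega(t)=\log(2+|t|)+O(1),\qquad\Omega'(t)\ll(1+|t|)^{-1},
\end{equation}
and Mertens' theorem with partial summation gives
\begin{equation}\label{mertens}
\sum_{n\le x}\frac{\Lambda(n)^2}{n}=\tfrac12\log^2x+O(\log x)\qquad(x\ge2).
\end{equation}

Fix a smooth $f\in\A$ supported in $[-\frac\theta2,\frac\theta2]$, where $0<\theta<1$, and a bandlimited $h$ with $h\ge0$ on $\R$ and $h(0)=0$. Implied constants may depend on $f$, $\theta$ and $h$, and $T$ is large. Put
\[
L=\log T,\qquad K(t)=\int_I f(u)e^{iLtu}\dd u,\qquad
M_k=\sum_{\gamma_1,\dots,\gamma_k}\ \prod_{j=1}^k h\Big(\frac{\gamma_j}{T}\Big)K(\gamma_j-\gamma_{j+1}),
\]
with indices read modulo $k$. The sum converges absolutely, since $|K|\le1$ on $\R$. The next lemma is in substance a special case of the correlation theorems of \cite{M,H,RS}. We prove it directly, by the usual reduction to diagonal terms.

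\begin{lemma}\label{traces}
Under RH, for $k=1,2,3$,
\[
M_k=\mu_k\,\frac{TL}{2\pi}\int_\R h^k+O(T).
\]
\end{lemma}

\begin{proof}
Let $S(y)=\sum_\gamma h(\gamma/T)e^{i\gamma y}$. Inserting the definition of $K$ gives
\[
M_k=\int_{I^k}\prod_{j=1}^k f(u_j)\,S\big(L(u_j-u_{j-1})\big)\dd u_1\cdots\mathrm{d}u_k .
\]
Thus $M_1=S(0)$. For $k=2,3$ we substitute $y_j=L(u_j-u_{j-1})$ and obtain
\begin{equation}\label{Mk}
M_k=L^{1-k}\int_{\R^{k-1}}W_k\Big(\frac{y_1}L,\dots,\frac{y_{k-1}}L\Big)S(y_1)\cdots S(y_k)\dd y_1\cdots\mathrm{d}y_{k-1},
\end{equation}
where $y_1+\dots+y_k=0$ and
\[
W_2(x)=\int_\R f(u)f(u+x)\dd u,\qquad W_3(x,x')=\int_\R f(u)f(u+x)f(u+x+x')\dd u .
\]
The functions $W_k$ are smooth, and the integrand in \eqref{Mk} vanishes unless $|y_j|\le\theta L$ for all $j\le k$. We therefore take all norms of functions of $y$ over $[-\theta L,\theta L]$.

\smallskip
\noindent\emph{Step 1: The explicit formula.}
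Put $g_T(y)=Tg(Ty)$, which vanishes unless $|y|\ll1/T$. Let $X=2T^\theta$, let $R$ consist of the integers $1\le n\le X$ and their reciprocals, and set
\[
a(1)=L,\qquad a(n)=a(1/n)=-\frac{\Lambda(n)}{\sqrt n}\quad(n\ge2).
\]
We apply \eqref{explicit} to the pair $t\mapsto h(t/T)e^{ity}$ and $v\mapsto g_T(y+v)$. For $|y|\le\theta L$ this gives $S=D+E$, where
\[
D(y)=\sum_{r\in R}a(r)\,g_T(y-\log r),\qquad
E(y)=h\big(\tfrac{i}{2T}\big)e^{-y/2}+h\big(-\tfrac{i}{2T}\big)e^{y/2}+TQ(Ty),
\]
and
\[
Q(z)=\frac1{2\pi}\int_\R q(t)e^{itz}\dd t,\qquad q(t)=h(t)\big(\Omega(Tt)-L\big).
\]
Since $h(0)=0$, the first two terms of $E$ are $O(T^{-1/2})$. By \eqref{stirling}, the function $\Omega(Tt)-L$ is $O(1+|\log|t||)$ and its derivative is $O(1/|t|)$. Using $h(0)=0$ again, we see that $q$ and $q'$ are bounded in $L^1(\R)$ and $L^2(\R)$, uniformly in $T$. Hence $Q(0)\ll1$, and $\int_\R(1+z^2)|Q(z)|^2\dd z\ll1$ by Plancherel's theorem. The Cauchy--Schwarz inequality then gives $\int_\R|Q|\ll1$. It follows that
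\begin{equation}\label{Ebounds}
E(0)\ll T,\qquad\|E\|_1\ll1,\qquad\|E\|_2\ll T^{1/2}.
\end{equation}
As $D(0)=TLg(0)=\frac{TL}{2\pi}\int_\R h$, this proves the case $k=1$.

\smallskip
\noindent\emph{Step 2: Reduction to the diagonal.}
A product of $k\le3$ elements of $R$ is a ratio of two positive integers, one of which is at most $X$. Therefore
\begin{equation}\label{gap}
r_1\cdots r_k\ne1\quad\Longrightarrow\quad|\log(r_1\cdots r_k)|\ge\log(1+1/X)\gg T^{-\theta}.
\end{equation}
Since $\theta<1$, the terms of $D$ have disjoint supports, and \eqref{mertens} gives $\|D\|_2^2\ll T\sum_{r\in R}a(r)^2\ll TL^2$. By \eqref{Ebounds} and Cauchy--Schwarz, replacing every $S$ in \eqref{Mk} by $D$ changes $M_2$ and $M_3$ by at most a constant times
\[
L^{-1}\|E\|_2\big(\|D\|_2+\|E\|_2\big)\ll T\qquad\text{and}\qquad L^{-2}\|E\|_1\big(\|D\|_2+\|E\|_2\big)^2\ll T,
\]
respectively. For the second bound, fix the variable of one factor $E$ and apply Cauchy--Schwarz to the other two factors.

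Now expand $D(y_1)\cdots D(y_k)$. Because $\sum_j y_j=0$, the product $\prod_j g_T(y_j-\log r_j)$ vanishes unless $|\log(r_1\cdots r_k)|\ll1/T$, and by \eqref{gap} this forces $r_1\cdots r_k=1$. In that case its integral is the value at $0$ of the $k$-fold convolution of $g_T$, namely $\frac T{2\pi}\int_\R h^k$. The integral of its modulus is $O(T)$, and on its support $y_j=\log r_j+O(1/T)$. Hence
\begin{equation}\label{diagonal}
M_k=\frac{TL}{2\pi}\cdot\frac1{L^k}\sum_{r_1\cdots r_k=1}a(r_1)\cdots a(r_k)\bigg[W_k\Big(\frac{\log r_1}L,\dots,\frac{\log r_{k-1}}L\Big)\int_\R h^k+O\Big(\frac1T\Big)\bigg]+O(T).
\end{equation}

\smallskip
\noindent\emph{Step 3: The diagonal.}
For $k=2$ the tuples in \eqref{diagonal} are $(1,1)$ and $(r,1/r)$ with $r\ne1$. For $k=3$ they are $(1,1,1)$, the permutations of $(1,r,1/r)$ with $r\ne1$, and the triples with no entry equal to $1$. A triple of the last kind has a non-zero coefficient only if, up to order and inversion, it is $(p^b,p^c,p^{-b-c})$ with $p$ prime and $b,c\ge1$. Since $\sum_p\sum_{b,c\ge1}(\log p)^3p^{-b-c}$ converges, these triples contribute $O(T/L^2)$ to $M_3$. By \eqref{mertens} we also see that $\sum|a(r_1)\cdots a(r_k)|\ll L^k$, so the terms $O(1/T)$ contribute $O(L)$.

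For smooth $V$ supported in $[-\theta,\theta]$, partial summation in \eqref{mertens} gives
\[
\frac1{L^2}\sum_{r\in R\setminus\{1\}}a(r)^2\,V\Big(\frac{\log r}L\Big)=\int_\R|x|V(x)\dd x+O\Big(\frac1L\Big).
\]
So, up to an error $O(T)$, the sums $M_2$ and $M_3$ equal $\frac{TL}{2\pi}\int_\R h^k$ times
\[
W_2(0)+\int_\R|x|W_2(x)\dd x\qquad\text{and}\qquad W_3(0,0)+\int_\R|x|\big(W_3(0,x)+W_3(x,0)+W_3(x,-x)\big)\dd x,
\]
respectively. The first expression is $\int f^2+\int fJ=\mu_2$. In the second, $W_3(0,0)=\int f^3$ and each of the other three terms equals $\int f^2J$, for a total of $\mu_3$.
\end{proof}

\subsection{Bounding $N^*(T)$}

\begin{lemma}\label{bound}
Under RH, every $f\in\A$ satisfies $N^*(T)\le(\CC(f)+o(1))N(T)$.
\end{lemma}

\begin{proof}
The functional $\CC$ is continuous in the norm of $L^3(I)$. We may therefore assume that $f$ is smooth, with compact support in the interior of $I$.

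Given $\ep>0$, choose a real $\eta\in C_c^\infty(0,\infty)$ such that $h(t)=t^2\eta(t)^2$ satisfies
\[
h>1\ \text{ on }[1,2],\qquad 1<\int_\R h^k<1+\ep\quad(k=1,2,3).
\]
Real bandlimited functions are dense among real Schwartz functions, so we can replace $\eta$ by one of them and keep these strict inequalities. Then $h$ is bandlimited, $h\ge0$ and $h(0)=0$.

For $Y>2T$, let $G$ be the matrix indexed by the \emph{distinct} ordinates in $[-Y,Y]$, with entries
\[
G_{\gamma\gamma'}=\sqrt{w_\gamma w_{\gamma'}}\,K(\gamma-\gamma'),\qquad w_\gamma=m_\rho\,h(\gamma/T).
\]
It is the Gram matrix of the functions $\sqrt{w_\gamma f(u)}\,e^{iL\gamma u}$ in $L^2(I)$, so it is positive semidefinite. For $T<\gamma\le2T$ we have $G_{\gamma\gamma}=w_\gamma\ge m_\rho$. We apply Lemma \ref{matrix} with the integer $m_\rho$ at these ordinates and $0$ at the others. Since $\tr G^k$ is the part of $M_k$ in which all $|\gamma_j|\le Y$, letting $Y\to\infty$ gives
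\[
N^*(2T)-N^*(T)\le M_3-2M_2+2M_1 .
\]
We now use Lemma \ref{traces}. As $\ep$ is arbitrary, we obtain
\[
N^*(2T)-N^*(T)\le\big(\CC(f)+o(1)\big)\frac{T}{2\pi}\log T .
\]
Adding these inequalities for $T/2,T/4,\dots$ and using \eqref{RvM} proves the lemma.
\end{proof}

\section{Evaluating the bound}

The constant function $f=1$ has $\mu_2=\frac43$ and $\mu_3=2$, so it returns Montgomery's constant $\CC(f)=\frac43$. A parabola is enough for the theorem.

\subsection{Proof of Theorem \ref{main}}
Write $s=2u$ and take
\[
f(u)=\tfrac38(3-4u^2)=\tfrac38(3-s^2).
\]
The integral of an even function over $u\in I$ equals its integral over $0\le s\le1$ with respect to $s$. In particular $\int_I f=1$, so $f\in\A$. The function $J$ is even, with $J''(u)=2f(u)$ on $I$ and $J(\frac12)=\int_I(\frac12-v)f(v)\dd v=\frac12$. Hence
\[
J(u)=\tfrac1{64}(15+18s^2-s^4).
\]
The four integrals we need are
\begin{align*}
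\int_I f^2&=\frac9{64}\int_0^1(9-6s^2+s^4)\dd s=\frac{81}{80},\\
\int_I fJ&=\frac3{512}\int_0^1(45+39s^2-21s^4+s^6)\dd s=\frac{177}{560},\\
\int_I f^3&=\frac{27}{512}\int_0^1(27-27s^2+9s^4-s^6)\dd s=\frac{1161}{1120},\\
\int_I f^2J&=\frac9{4096}\int_0^1(135+72s^2-102s^4+24s^6-s^8)\dd s=\frac{1397}{4480}.
\end{align*}
Thus $\mu_2=\frac{93}{70}$ and $\mu_3=\frac{1767}{896}$, and
\[
\CC(f)=\frac{1767}{896}-\frac{93}{35}+2=\frac{5891}{4480}<1.315 .
\]
Lemma \ref{bound} gives the first assertion. The second follows because $1.315<1.3155<1.3208$ and GRH includes RH. \qed

\end{document}
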